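\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Energy conservation in H\"older spaces: the optimal exponent]{Energy conservation for the Navier--Stokes equations in H\"older spaces with Dirichlet boundary conditions: the optimal exponent}
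\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of the three-dimensional Navier--Stokes equations with no-slip boundary conditions satisfy the energy equality if they belong to $L^{\beta}(0,T;C^{0,\alpha})$ with $\beta=\frac{2}{1+\alpha}$. The domain is an arbitrary open set, the initial datum is only square integrable, and the condition in time can be relaxed logarithmically beyond the weak Lebesgue space. We also prove that the exponent is optimal when a force in $L^1(0,T;L^2)$ is admitted. For an arbitrarily small force of this class, we construct a Leray--Hopf solution that loses all of its kinetic energy at one instant and belongs to $L^{\beta}(0,T;C^{0,\alpha})$ for every $\beta<\frac{2}{1+\alpha}$. The same solution shows that the criteria of Lions and Shinbrot are optimal in this class.
\end{abstract}

\maketitle

\section{Introduction}

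This paper is concerned with the energy balance for the system
\begin{equation}\label{eq:NSE}
\begin{aligned}
\partial_t\bv-\nu\Delta\bv+[\nabla\bv]\bv+\nabla\pi&=\ff&&\text{in }(0,T)\times\Omega,\\
\dive\bv&=0&&\text{in }(0,T)\times\Omega,\\
\bv&=\mathbf 0&&\text{on }(0,T)\times\partial\Omega,\\
\bv(0)&=\bv_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\Omega\subseteq\R^3$ is a non-empty open set, $\nu,T\in(0,\infty)$, and $[\nabla\bv]\bv=\sum_jv_j\partial_j\bv$. The force belongs to the usual class $L^1_tL^2_x+L^2_tW^{-1,2}_x$, in which Leray--Hopf solutions exist and the linear Stokes system obeys the energy balance (\textit{cf}.~\cite{Soh}). We ask how much H\"older regularity of $\bv$ is needed for the energy equality
\begin{equation}\label{eq:EE}
\frac12\|\bv(t)\|_2^2+\nu\int_0^t\|\nabla\bv\|_2^2\de\tau=\frac12\|\bv_0\|_2^2+\int_0^t\langle\ff,\bv\rangle\de\tau .
\end{equation}

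The classical sufficient condition, due to Lions \cite{Lio} and Shinbrot \cite{Shi}, is $\bv\in L^\beta(0,T;L^p)$ with $\frac1\beta+\frac1p\le\frac12$ and $p\ge4$. Criteria in terms of powers of the Stokes operator are given in \cite{CFS,FT}, and Type~I singularities are treated in \cite{LS}. In the H\"older scale, Berselli \cite{Ber} obtained the condition $\bv\in L^{2/(1+\alpha)}(0,T;C^{0,\alpha})$ on the torus. The strongest result known to us is that of Cheskidov and Luo \cite[Theorem 1.1]{CL20}, which allows the weak space $L^{2/(1+\alpha),\infty}$ in time, on the torus or in $\R^3$.

For the half-space with Dirichlet conditions and $\ff=\mathbf 0$, Berselli, Kaltenbach, and R\r{u}\v{z}i\v{c}ka \cite[Theorem 1.1]{BKR} proved \eqref{eq:EE} under the condition
\[
\bv\in L^\beta(0,T;C^{0,\alpha}(\overline{\R^3_+})),\qquad \beta>\frac{6}{3+2\alpha},
\]
together with a Besov condition on $\bv_0$. They also announce a companion paper on bounded domains.

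Much less is known in the opposite direction. A heuristic argument in \cite[Section 2]{CL20} suggests that $\frac2{1+\alpha}$ is the true threshold, the worst case being a concentration of energy on a set of dimension just below one. The counterexamples to the energy balance in \cite{CL21} have forces in $L^s_tW^{-1,2}_x$ with $s<2$, a class in which the balance can fail even for the Stokes system. The singular Leray--Hopf solutions of Galdi and Gazzola \cite{GG} have forces in the usual class, but they satisfy \eqref{eq:EE}. The examples of anomalous dissipation in \cite{BCCDS} concern the limit $\nu\to0$. We know of no earlier Leray--Hopf solution with fixed viscosity and a force in the usual class for which \eqref{eq:EE} fails.

We now state the results. By $[\bv]_\alpha$ we denote the H\"older semi-norm of the zero extension of $\bv$. In the half-space and in Lipschitz domains, this is the usual semi-norm on $\overline\Omega$.

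\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^3$ be open, let $\alpha\in(0,1)$, and let $\bv$ be a weak solution of \eqref{eq:NSE} in the sense of Definition~\ref{def:weak}. Denote by $M^*$ the non-increasing rearrangement of $M(t)\coloneqq[\bv(t)]_\alpha$. If, for some $K>0$,
\begin{equation}\label{eq:hyp}
M^*(\tau)\le K\,\tau^{-\frac{1+\alpha}2}\Big(\log\frac{eT}{\tau}\Big)^{\frac{1-\alpha}2}\qquad\text{for all }\tau\in(0,T),
\end{equation}
then \eqref{eq:EE} holds for every $t\in[0,T]$. In particular, this is the case if $M$ belongs to $L^{\frac2{1+\alpha}}(0,T)$ or to $L^{\frac2{1+\alpha},\infty}(0,T)$.
\end{theorem}

Since $\frac2{1+\alpha}<\frac6{3+2\alpha}$, this contains the theorem of \cite{BKR}, with no condition on the initial datum or on the boundary. Because of the logarithm, it improves the H\"older case of \cite{CL20} also for $\Omega=\R^3$. The second theorem shows that only the power of the logarithm could still be improved.

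\begin{theorem}\label{thm:sharp}
There is an absolute constant $\Lambda$ with the following property. Let $\Omega\subseteq\R^3$ be open and non-empty, and let $\nu,T,\delta_0>0$. Then there exist $T_*\in(0,T)$, $\bv_0\in C^\infty_{0,\sigma}(\Omega)$, a force $\ff$ with $\|\ff\|_{L^1(0,T;L^2(\Omega))}\le\delta_0$, and a Leray--Hopf solution $\bv$ of \eqref{eq:NSE} such that:
\begin{itemize}
\item[(i)] $\bv$ and $\ff$ are smooth for $t<T_*$, are supported in a fixed closed ball in $\Omega$, and vanish for $t\ge T_*$.
\item[(ii)] $1\le\|\bv(t)\|_2\le3$ for $t<T_*$, and $\nu\int_0^T\|\nabla\bv\|_2^2\de t\le\delta_0$. For every $t\in[T_*,T]$, the right-hand side of \eqref{eq:EE} exceeds the left-hand side by at least $\frac12$.
\item[(iii)] There is $C>0$ such that, for $k\in\{0,1\}$, $p\in[2,\infty]$, and $t<T_*$,
\[
\|\nabla^k\bv(t)\|_p\le C\,(T_*-t)^{-\frac{k+1}2+\frac1p}\Big(\log\Big(e+\frac1{T_*-t}\Big)\Big)^{\Lambda}.
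\]
\end{itemize}
\end{theorem}

By (iii) and $[\bv]_\alpha\le2\|\bv\|_\infty^{1-\alpha}\|\nabla\bv\|_\infty^\alpha$, this solution satisfies \eqref{eq:hyp} for every $\alpha\in(0,1)$, with the power $\frac{1-\alpha}2$ of the logarithm replaced by $\Lambda$. Together, the two theorems determine the threshold.

\begin{corollary}\label{cor:iff}
Let $\Omega=\R^3_+$, $\alpha\in(0,1)$, and $\beta\in[1,\infty]$. The energy equality holds for all Leray--Hopf solutions in $L^\beta(0,T;C^{0,\alpha}(\overline\Omega))$ with a force in $L^1(0,T;L^2(\Omega))$ if and only if $\beta\ge\frac2{1+\alpha}$.
\end{corollary}

Statement (iii) also gives $\bv\in L^\beta(0,T;L^p(\Omega))$ whenever $p\ge2$ and $\frac1\beta+\frac1p>\frac12$. So, for each $p\ge4$, the time exponent of Lions and Shinbrot is optimal in the same sense. The counterexample is not tied to the endpoint $L^1$ for the force, see Remark~\ref{rem:force}. It does, however, need a force. Theorem~\ref{thm:main} covers $\ff=\mathbf 0$, but we do not decide whether \eqref{eq:EE} can fail for $\ff=\mathbf 0$ (see \cite{PG} for this open problem). Nor do we determine the best power of the logarithm.

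The proof of Theorem~\ref{thm:main} uses a self-adjoint truncation built from the Stokes operator, as in \cite{CFS}, so that no estimate of $\partial_t\bv$ or $\nabla\pi$ in Lebesgue spaces is needed. It is combined with mollifier estimates in the spirit of \cite{CET}, and with a splitting of the time interval as in \cite{CL20}.

The proof of Theorem~\ref{thm:sharp} realizes the heuristic scenario of \cite{CL20}. The idea of steering an ideal fluid by forces that are small in $L^1_tL^2_x$, using piecewise smooth flows, is due to Shnirelman \cite{Shn}, who applied it to planar parallel flows. Structures that reproduce themselves at smaller scales appear in the work of Scheffer \cite{Sch} on the Navier--Stokes inequality and of Tao \cite{Tao} on an averaged equation. What we add is an explicit axisymmetric mechanism that concentrates energy for the true nonlinearity, with polynomial bounds in terms of the size of the force.

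\medskip
\noindent\textbf{Plan of the paper:} Section~\ref{sec:prelim} fixes the notation and the notion of solution. Section~\ref{sec:flux} contains the estimates of the energy flux. In Section~\ref{sec:slender}, we construct the flows from which the counterexample is assembled. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, respectively.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. Let $C^\infty_{0,\sigma}(\Omega)$ be the space of divergence-free test fields, and let $H\coloneqq L^2_{0,\sigma}(\Omega)$ and $V\coloneqq W^{1,2}_{0,\sigma}(\Omega)$ be its closures in $L^2$ and $W^{1,2}$. All fields are extended by zero to $\R^3$, and
\[
[\bv]_\alpha\coloneqq\sup_{h\in\R^3\setminus\{0\}}|h|^{-\alpha}\|\bv(\cdot+h)-\bv\|_{L^\infty(\R^3)}\in[0,\infty].
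\]
This functional is lower semicontinuous on $L^2$, so that $M$ in Theorem~\ref{thm:main} is measurable. The form
\[
b(\bv,\mathbf u,\bw)\coloneqq\int_{\R^3}[\nabla\mathbf u]\bv\cdot\bw\de x
\]
is bounded on $W^{1,2}(\R^3)$, and it is antisymmetric in $(\mathbf u,\bw)$ if $\dive\bv=0$.

\begin{definition}[Weak and Leray--Hopf solutions]\label{def:weak}
Let $\bv_0\in H$ and $\ff\in L^1(0,T;L^2(\Omega))+L^2(0,T;V^*)$. A field $\bv\in L^2(0,T;V)$ that is weakly continuous from $[0,T]$ to $H$ is a \textup{weak solution} of \eqref{eq:NSE} if, for all $\bphi\in V$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
(\bv(t),\bphi)+\int_0^t\big\{\nu(\nabla\bv,\nabla\bphi)+b(\bv,\bv,\bphi)\big\}\de\tau=(\bv_0,\bphi)+\int_0^t\langle\ff,\bphi\rangle\de\tau .
\end{equation}
It is a \textup{Leray--Hopf solution} if, in addition, \eqref{eq:EE} holds with ``$\le$'' for all $t\in[0,T]$.
\end{definition}

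Weak solutions are bounded in $H$. The Leray--Hopf solutions of \cite{BKR} satisfy this definition with $\ff=\mathbf 0$.

We fix a cut-off function $\chi\in C_0^\infty(-3,3)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac52,\frac52]$. We also fix a non-negative $\omega\in C_0^\infty(-1,1)$ with integral one, and set $\omega_\gamma\coloneqq\gamma^{-1}\omega(\cdot/\gamma)$.

\section{Spectral truncation of divergence-free functions in H\"older spaces}\label{sec:flux}

In the following estimate, the mollified field is never used as a test function. Hence, it does not have to satisfy the boundary condition.

\begin{lemma}\label{lem:conv}
Let $\bv,\bw\in V$ with $[\bv]_\alpha<\infty$. Then, for every $h>0$,
\[
|b(\bv,\bv,\bw)|\le C\,[\bv]_\alpha\|\bv\|_2\big(h^{\alpha-1}\|\bw\|_2+h^\alpha\|\nabla\bw\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $\bv^h$ be a standard mollification of $\bv$ in $\R^3$ at scale $h$. Then $|\bv-\bv^h|\le h^\alpha[\bv]_\alpha$ and $|\nabla\bv^h|\le Ch^{\alpha-1}[\bv]_\alpha$. By antisymmetry,
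\[
b(\bv,\bv,\bw)=b(\bv,\bv^h,\bw)-b(\bv,\bw,\bv-\bv^h),
\]
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The form $(\nabla\cdot,\nabla\cdot)$ with domain $V$ is closed and densely defined in $H$. Let $\mathcal A\ge0$ be the associated self-adjoint operator, and let $E_j$, $j\ge0$, be its spectral projection for the interval $[0,4^j]$. By the spectral theorem, $E_j$ is an orthogonal projection in both $H$ and $V$, and $E_j\to\mathrm{id}$ strongly in both spaces. For $\bv\in V$ and $\bv_k\coloneqq(E_k-E_{k-1})\bv$, $k\ge1$, we have
\begin{equation}\label{eq:spec}
\|\nabla E_j\bv\|_2\le2^j\|\bv\|_2,\qquad\|\bv_k\|_2\le2^{1-k}\|\nabla\bv_k\|_2,\qquad\sum_{k\ge1}\|\nabla\bv_k\|_2^2\le\|\nabla\bv\|_2^2 .
\end{equation}
The first inequality holds for all $\bv\in H$.

\begin{proposition}\label{prop:flux}
Let $\bv$ be a weak solution, and let $\Pi_j\coloneqq b(\bv,\bv,E_j\bv)$. Then the following statements hold:
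\begin{itemize}
\item[(i)] If $\liminf_{j\to\infty}\int_0^T|\Pi_j|\de t=0$, then \eqref{eq:EE} holds for all $t\in[0,T]$.
\item[(ii)] There are $C>0$ and non-negative functions $R_j$ with $\sum_j\int_0^TR_j^2\de t<\infty$ such that, for a.e.\ $t$ with $M(t)<\infty$,
\[
|\Pi_j(t)|\le C\,M(t)\min\big\{2^{j(1-\alpha)},\,2^{-j\alpha}R_j(t)\big\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
\textit{ad (i).} The operator $E_j\colon H\to V$ is bounded. Testing \eqref{eq:weak} with $E_j\bphi$, $\bphi\in H$, therefore shows that $E_j\bv\in W^{1,1}(0,T;H)$. The chain rule gives
\[
\frac12\|E_j\bv(t)\|_2^2+\nu\int_0^t\|\nabla E_j\bv\|_2^2\de\tau=\frac12\|E_j\bv_0\|_2^2+\int_0^t\big\{\langle\ff,E_j\bv\rangle-\Pi_j\big\}\de\tau .
\]
We pass to the limit along a subsequence, using dominated convergence.

\textit{ad (ii).} Recall that $\|\bv(t)\|_2$ is bounded. The first bound is Lemma~\ref{lem:conv} with $\bw=E_j\bv$ and $h=2^{-j}$. Since $b(\bv,\bv,\bv)=0$, we also have $\Pi_j=-\sum_{k>j}b(\bv,\bv,\bv_k)$. Lemma~\ref{lem:conv} with $\bw=\bv_k$ and $h=2^{-k}$ yields the second bound with
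\[
R_j\coloneqq\sum_{k>j}2^{-\alpha(k-j)}\|\nabla\bv_k\|_2 .
\]
By Young's inequality for sequences and \eqref{eq:spec}, $\sum_jR_j^2\le C\|\nabla\bv\|_2^2$.
\end{proof}

\section{Concentration of energy by slender axisymmetric flows}\label{sec:slender}

In this section, we construct approximate solutions of the Euler equations that replace a thin column of fluid by two smaller columns with the same total energy. The mechanism has four steps.
\begin{enumerate}
\item A column that is stretching along its axis is wrapped in a thin rotating belt. The belt is drawn towards the axis and spins up, until it has absorbed the energy of the column.
\item The belt has very little mass. Hence, a small force suffices to slide it along the axis into two short belts.
\item Each short belt runs the first step backwards, which produces a contracting column.
\item The layers of a contracting column slip past each other, after which the column is stretching again.
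\end{enumerate}

\subsection{The hydrostatic system}
We work in the half-plane $\HH\coloneqq\R\times[0,\infty)$ with coordinates $(z,y)$. Here $z$ is the axial variable, and $y$ is proportional to the squared distance from the axis. Throughout this section, $\|\cdot\|$ is the norm of $L^2(\HH)$.

A \emph{flow} on $[t_0,t_1]$ is a pair $(\psi,u)$ of functions of $(t,z,y)$ with $\psi=0$ on $\{y=0\}$. We require that $[t_0,t_1]$ splits into finitely many intervals, called \emph{pieces}, such that $\psi$ and $u$ extend smoothly to the product of each closed piece with $\HH$. Jumps between pieces are allowed. We set
\[
w\coloneqq\partial_y\psi,\quad q\coloneqq-\partial_z\psi,\quad D\coloneqq\partial_t+w\partial_z+q\partial_y,\quad P\coloneqq-\int_y^\infty\frac{u^2}{2y'}\de y'.
\]
The functions $w$ and $u$ will be the axial and the azimuthal velocity. The \emph{state} $U$ and the \emph{residual} $F$ of the flow are
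\[
U\coloneqq(w,u),\qquad F=(F_1,F_2)\coloneqq\big(Dw+\partial_zP,\;y^{-1/2}D(y^{1/2}u)\big).
\]

\begin{definition}\label{def:lead}
Let $U_0,U_1\in L^2(\HH)^2$ and $d>0$ depend on a small parameter $\vep>0$. We write $U_0\leadsto U_1$ \textup{within} $d$ if there are constants $C,N\ge1$ such that, for all sufficiently small $\vep$, there is a flow with the following properties:
\begin{itemize}
\item[(i)] It has at most $C$ pieces, each of length between $\vep^N$ and $\vep^{-N}$.
\item[(ii)] $\psi=u=0$ for $|z|\ge d$, where $d\le\vep^{-N}$. Moreover, $w=u=0$ for $y\ge\vep^{-N}$, and $u=0$ for $y\le\vep^N$.
\item[(iii)] On each piece, $\psi$, $u$, and their derivatives up to order four are bounded by $\vep^{-N}$.
\item[(iv)] Its \textup{cost} is small:
\[
\|U(t_0)-U_0\|+\int_{t_0}^{t_1}\|F\|\de t+\sum_{\text{jumps}}\|U(t^+)-U(t^-)\|+\|U(t_1)-U_1\|\le C\vep .
\]
\end{itemize}
If further parameters occur, then $C$, $N$, and the threshold for $\vep$ must be uniform in them.
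\end{definition}

The flows below are given by explicit formulas. All cut-off functions vary on scales that are powers of $\vep$, and all denominators are bounded below by such powers. Thus (i)--(iii) follow from the chain rule, and the work lies in (iv).

For $\lambda,\kappa,d>0$, define
\begin{align*}
S_{\lambda,\kappa}U(z,y)&\coloneqq(\lambda\kappa)^{-1/2}U(z/\lambda,y/\kappa),\\
\mathcal D_dU(z,y)&\coloneqq2^{-1/2}\big(U(z-d,y)+U(z+d,y)\big).
\end{align*}
We shall use four rules.
\begin{itemize}
\item[(R1)] The relation $\leadsto$ is transitive, by concatenation.
\item[(R2)] If $U_0\leadsto U_1$ within $d$, and $\lambda,\kappa$ lie between two fixed powers of $\vep$, then $S_{\lambda,\kappa}U_0\leadsto S_{\lambda,\kappa}U_1$ within $\lambda d$.
\item[(R3)] If $U_0\leadsto U_1$ within $d'$, and $d'<d\le\vep^{-N}$, then $\mathcal D_dU_0\leadsto\mathcal D_dU_1$ within $d+d'$.
\item[(R4)] If $(w_0,u_0)\leadsto(w_1,u_1)$ within $d$, then $(-w_1,u_1)\leadsto(-w_0,u_0)$ within $d$.
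\end{itemize}
Indeed, for $c>0$, the flow $(c\kappa\psi,cu)(ct/\lambda,z/\lambda,y/\kappa)$ has state $cU$ and residual $c^2\lambda^{-1}F$, evaluated at the same arguments. So its cost is multiplied by $c\sqrt{\lambda\kappa}$. This gives (R2). Taking $c=2^{-1/2}$ and $\lambda=\kappa=1$, and adding two translates with disjoint supports, gives (R3). For (R4), use the flow $(-\psi,u)(-t,z,y)$.

\subsection{Columns and belts}
Let $Q\coloneqq(-1,1)\times(0,1)$. The \emph{stretching} and the \emph{contracting column} are the states
\[
X^\pm\coloneqq(\pm z\,\mathbf 1_Q,\,0).
\]
Fix $g\in C_0^\infty(0,1)$ with $\int g^2=\frac12$. For $\mu>0$ and a function $\rho=\rho(z)\ge0$, define the \emph{belt}
\[
B_\mu[\rho]\coloneqq\Big(0,\;\mu^{-1/2}g\Big(\frac{y-1}{\mu\rho(z)}\Big)\Big),
\]
understood as zero where $\rho=0$. We put $\rho_0(z)\coloneqq(1-z^2)_+$ and $B_\mu\coloneqq B_\mu[\rho_0]$. Then $\|X^\pm\|^2=\|B_\mu\|^2=\frac23$. Moreover, for each $z$,
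\begin{equation}\label{eq:belt}
\int_0^\infty\big|B_\mu[\rho]-B_\mu[\rho']\big|^2\de y\le C\,|\rho(z)-\rho'(z)|.
\end{equation}
To see this, let $\rho'\le\rho$. The integral is always at most $2\rho$, which suffices if $\rho'\le\rho/2$. Otherwise, it is at most $C(\rho-\rho')^2/\rho$, by the mean value theorem.

The first lemma is modelled on the classical rotating spheroid of Dirichlet (\textit{cf}.~\cite{Cha}), with the rotation confined to a thin layer.

\begin{lemma}[Spin-up]\label{lem:spin}
Let $\lambda\in[\vep^2,8\vep^2]$ and $\mu\in[\vep^{16},16\vep^{16}]$. Then $S_{\lambda,1/\lambda}X^+\leadsto B_\mu$ within $3$.
\end{lemma}

\begin{proof}
Let $\ell(t)\coloneqq1-t^2/4$ for $t\in[-2\sqrt{1-\lambda},0]$. Then $\ell$ increases from $\lambda$ to $1$, and $\dot\ell=\sqrt{1-\ell}$, $\ddot\ell=-\frac12$. We use the area-preserving coordinates $\zeta\coloneqq z/\ell$ and $\eta\coloneqq\ell y$.

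Choose smooth functions $h$ and $\chi_0$ of $\zeta$, varying on the scale $\vep^2$, as follows:
\begin{itemize}
\item $0\le h\le2$, with $h=1+\vep^2$ for $|\zeta|\le1$ and $h=0$ for $|\zeta|\ge1+\vep^2$;
\item $0\le\chi_0\le1$, with $\chi_0=1$ for $|\zeta|\le1-2\vep^2$ and $\chi_0=0$ for $|\zeta|\ge1-\vep^2$.
\end{itemize}
Fix a smooth function $\Xi$ with $\Xi(s)=s$ for $s\le0$ that is constant for $s\ge1$. With
\[
\gamma\coloneqq\vep^6,\qquad s\coloneqq\frac{\eta-h(\zeta)}\gamma,\qquad\sigma\coloneqq\frac{\eta-1}{\mu\rho_0(\zeta)},
\]
define
\[
\Psi\coloneqq\zeta\chi(\zeta)\big(h(\zeta)+\gamma\,\Xi(s)\big),\qquad u_*\coloneqq\mu^{-1/2}\chi_0(\zeta)g(\sigma),
\]
and the flow
\[
\psi\coloneqq(\dot\ell/\ell)\,\Psi,\qquad u\coloneqq\sqrt\ell\,u_* .
\]
Note that $\Psi=0$ at $\eta=0$. We have $w=\dot\ell\,W$, where $W\coloneqq\zeta\chi(\zeta)\Xi'(s)$. The function $W$ is bounded and differs from $\zeta\mathbf 1_Q(\zeta,\eta)$ on a set of measure at most $C\vep^2$. Hence,
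\begin{equation}\label{eq:W}
\|W-\zeta\mathbf 1_Q\|\le C\vep .
\end{equation}

\textit{1. Transport.} Since $\chi h=h$, we have
\[
G\coloneqq\Psi-\zeta\eta=\gamma\,\zeta\big(\chi(\zeta)\Xi(s)-s\big),\qquad(D\zeta,D\eta)=\frac{\dot\ell}{\ell}\,(\partial_\eta G,-\partial_\zeta G).
\]
The function $G$ vanishes on $\{0\le\eta<h(\zeta)\}$, and this set contains the support of $u_*$. As $y^{1/2}u=\eta^{1/2}u_*$, it follows that $F_2=0$. Next,
\[
DW=\frac{\dot\ell}{\ell}\,\det\frac{\partial(W,G)}{\partial(\zeta,\eta)}=\frac{\dot\ell}{\ell}\,\det\frac{\partial(W,G/\gamma)}{\partial(\zeta,s)} .
\]
As functions of $(\zeta,s)$, both $W$ and $G/\gamma$ are independent of $\vep$. The determinant vanishes for $s<0$, where $G=0$, and for $s>1$ or $|\zeta|>3$, where $W=0$. It is therefore bounded and supported in a set of measure at most $6\gamma$. Thus $\|DW\|\le C\gamma^{1/2}/\lambda\le C\vep$.

\textit{2. Pressure.} We have $P=\ell P_*(\zeta,\eta)$, and so $\partial_zP=\partial_\zeta P_*$, where
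\[
P_*=-\chi_0^2\rho_0\int_\sigma^\infty\frac{g(\sigma')^2}{2(1+\mu\rho_0\sigma')}\de\sigma'.
\]
Since $\rho_0\le4\vep^2$ on the support of $\chi_0'$, the function $(\chi_0^2\rho_0)'$ is bounded. Also, $\rho_0\partial_\zeta\sigma=-\sigma\rho_0'$. Hence, $\partial_\zeta P_*$ is bounded. It is supported in $\{|\zeta|\le1,\ \eta\le1+\mu\}$, and it equals $\frac12\zeta+O(\mu)$ for $|\zeta|\le1-2\vep^2$ and $\eta\le1$. Consequently, $\|\partial_zP-\frac12\zeta\mathbf 1_Q\|\le C\vep$.

\textit{3. Cost.} By \eqref{eq:W} and the two previous steps,
\[
\|F_1\|=\big\|-\tfrac12W+\dot\ell\,DW+\partial_zP\big\|\le C\vep,
\]
and the time interval has length at most $2$. At the initial time, $\|u\|\le\sqrt\lambda$ and $w=\sqrt{1-\lambda}\,W(z/\lambda,\lambda y)$. So the state is within $C\vep$ of $S_{\lambda,1/\lambda}X^+$. At the final time, the state is $\chi_0B_\mu$, which is within $C\vep$ of $B_\mu$.
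\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $\mu=\vep^{16}$ and $\lambda\in[\frac1{32},\frac18]$. Then $B_\mu\leadsto\mathcal D_2S_{\lambda,1}B_{\mu/(2\lambda)}$ within $3$.
\end{lemma}

\begin{proof}
The target state is $B_\mu[\rho_1]$, where
\[
\rho_1(z)\coloneqq\frac1{2\lambda}\Big(\rho_0\Big(\frac{z-2}\lambda\Big)+\rho_0\Big(\frac{z+2}\lambda\Big)\Big).
\]
Observe that $\int\rho_1=\int\rho_0$. Put $\tilde\rho_i\coloneqq\omega_{\vep^2}*\rho_i+\vep^2$ for $i=0,1$. For $t\in[0,\vep]$, let
\[
\rho\coloneqq\Big(1-\frac t\vep\Big)\tilde\rho_0+\frac t\vep\,\tilde\rho_1,\qquad J(z)\coloneqq\frac1\vep\int_{-\infty}^z(\tilde\rho_0-\tilde\rho_1)\de z'.
\]
Then $\partial_t\rho+J'=0$, the function $J$ is supported in $\{|z|\le\frac94\}$, and
\begin{equation}\label{eq:rhoJ}
\vep^2\le\rho\le C,\qquad|\partial_z\rho|\le C,\qquad|J|+|J'|\le C\vep^{-1}.
\end{equation}
Fix $\Theta\in C_0^\infty(-1,2)$ with $\Theta(\sigma)=\sigma$ on $[0,1]$. With $\sigma\coloneqq(y-1)/(\mu\rho)$, define
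\[
\psi\coloneqq\mu J(z)\Theta(\sigma),\qquad u\coloneqq\chi(z)(\mu y)^{-1/2}g(\sigma).
\]
Both functions are supported in $\{|z|\le3,\ |y-1|\le C\mu\}$, and
\[
w=\frac J\rho\,\Theta'(\sigma),\qquad D\sigma=\frac{J'}\rho\big(\sigma-\Theta(\sigma)\big).
\]
Thus $D\sigma=0$ on the support of $u$. Since also $D\chi=w\chi'=0$, we get $F_2=0$.

By \eqref{eq:rhoJ}, we have $|w|\le C\vep^{-3}$ and
\[
|Dw|=\Big|\Theta'(\sigma)\Big(\frac{JJ'}{\rho^2}+w\,\partial_z\frac J\rho\Big)+\frac J\rho\,\Theta''(\sigma)D\sigma\Big|\le C\vep^{-8}.
\]
The support of $w$ has measure at most $C\vep^{16}$. So $\|w\|\le C\vep^5$ and $\|Dw\|\le C$. The pressure is
\[
P=-\chi^2\rho\int_\sigma^\infty\frac{g(\sigma')^2}{2(1+\mu\rho\sigma')^2}\de\sigma'.
\]
As $\rho\,\partial_z\sigma=-\sigma\partial_z\rho$, the function $\partial_zP$ is bounded, and it is supported in $[-3,3]\times[0,2]$. Hence, $\|F\|\le C$ on a time interval of length $\vep$.

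Finally, $|\tilde\rho_i-\rho_i|\le C\vep^2$, and $y^{-1/2}=1+O(\mu)$ on the support of $u$. By \eqref{eq:belt}, the initial and final states are within $C\vep$ of $B_\mu[\rho_0]$ and $B_\mu[\rho_1]$, respectively.
\end{proof}

In the next lemma, we describe a hydrostatic flow as a stack of material layers, which is a classical device (\textit{cf}.~\cite{Bre}).

\begin{lemma}[Rebound]\label{lem:rebound}
It holds that $X^-\leadsto X^+$ within $3$.
\end{lemma}

\begin{proof}
Let $\gamma\coloneqq\vep^2$. Choose $\phi\in C_0^\infty(-1,1)$, varying on the scale $\gamma$, with $0\le\phi\le1$ and $\phi=1$ on $[-1+\gamma,1-\gamma]$. Fix a smooth function $c$ on $[-1,\infty)$ with $c(\xi)=\xi$ for $\xi\le1$ and $c(\xi)=0$ for $\xi\ge2$. For $t\in[-1,1]$ and $\xi\ge-1$, let
\[
\rho(t,z,\xi)\coloneqq\gamma+\phi(\xi)\,\omega_\gamma(z-t\xi),\qquad Y\coloneqq\int_{-1}^\xi\rho\de\xi',\qquad\Phi\coloneqq\int_{-1}^\xi c\rho\de\xi'.
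\]
From $\partial_t\rho+c\,\partial_z\rho=0$, we get $\partial_tY+\partial_z\Phi=0$. Since $\partial_\xi Y=\rho\ge\gamma$, the equation $y=Y(t,z,\xi)$ defines a smooth function $\xi(t,z,y)$ on $[-1,1]\times\HH$, whose derivatives are bounded by powers of $\vep^{-1}$. Define
\[
\psi\coloneqq\chi(z)\,\Phi\big(t,z,\xi(t,z,y)\big),\qquad u\coloneqq0 .
\]
Then $P=0$ and $w=\chi(z)c(\xi)$.

For $|z|<\frac52$, we have $q=-\partial_z\Phi+c\,\partial_zY=\partial_tY+w\,\partial_zY$. This means that $D\xi=0$, and so $Dw=0$. For $|z|>2$, we have $\xi=y/\gamma-1$ and
\[
Dw=\chi\chi'\Big(c^2-c'\int_{-1}^\xi c\de\xi'\Big),
\]
which is bounded and vanishes for $y\ge3\gamma$. Hence, $\|F\|\le C\gamma^{1/2}=C\vep$.

Now let $t=\pm1$, and put $Q'\coloneqq\{|z|<3,\ 0<y<Y(t,z,1)\}$. The function $Y(t,\cdot,1)$ is at most $1+2\gamma$. It equals $1+2\gamma$ for $|z|\le1-2\gamma$, and it equals $2\gamma$ for $|z|\ge1+\gamma$. So the symmetric difference of $Q$ and $Q'$ has measure at most $C\gamma$.

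We have $\mathrm dy\de z=\rho\de\xi\de z$, and $|w-tz|\le\gamma$ wherever $\rho\ne\gamma$. Thus $\int_{Q'}|w-tz|^2\le C\gamma$. Outside $Q'$, the function $w$ is bounded and supported in $\{|z|\le3,\ 1\le\xi\le2\}$, a set of measure $6\gamma$. Altogether, $\|U(\pm1)-X^\pm\|\le C\vep$.
\end{proof}

\begin{proposition}\label{prop:cycle}
Let $\lambda\in[\frac14,\frac12]$ and $\kappa\in[\frac18,\frac14]$. Then
\[
X^+\leadsto\mathcal D_{2\vep^{-2}}S_{\lambda,\kappa}X^+\quad\text{within }3\vep^{-2},
\]
by a flow for which, in addition, $\psi=0$ for $y\ge\vep^{-N}$.
\end{proposition}

\begin{proof}
Let $\mu\coloneqq\vep^{16}$ and $\mu'\coloneqq\mu/(2\lambda\kappa)\in[4\mu,16\mu]$. We claim that, within $3$,
\begin{align*}
S_{\vep^2,\vep^{-2}}X^+\leadsto B_\mu&\leadsto\mathcal D_2S_{\lambda\kappa,1}B_{\mu'}\\
&\leadsto\mathcal D_2S_{\lambda\vep^2,\kappa\vep^{-2}}X^-\leadsto\mathcal D_2S_{\lambda\vep^2,\kappa\vep^{-2}}X^+ .
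\end{align*}
The first relation is Lemma~\ref{lem:spin}. The second is Lemma~\ref{lem:split} with the parameter $\lambda\kappa$. For the third, Lemma~\ref{lem:spin} and (R4) give $B_{\mu'}\leadsto S_{\vep^2/\kappa,\kappa\vep^{-2}}X^-$, and we apply (R2) and (R3). The fourth follows from Lemma~\ref{lem:rebound}, (R2), and (R3). Using (R1) and applying $S_{\vep^{-2},\vep^2}$, we obtain the asserted relation, with some exponent $N$.

For $y\ge\vep^{-N}$, the function $\psi$ does not depend on $y$. We replace it by $\chi(y/R)\psi$, where $R\coloneqq\vep^{-10N}$. This changes $w$ and $Dw$ only on a set of measure at most $CR\vep^{-N}$, on which $|w|+|Dw|\le C\vep^{-2N}R^{-1}$. So the cost increases by at most $C\vep^{-7N/2}R^{-1/2}\le C\vep$. It remains to enlarge $N$.
\end{proof}

\subsection{Passage to three dimensions}
Let $(r,\theta,x_3)$ be cylindrical coordinates, and let $A>0$ and $0<a\le\ell$. Put $\delta\coloneqq a/\ell$. To the flow of Proposition~\ref{prop:cycle}, started at time zero, we associate
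\begin{equation}\label{eq:lift}
\bv\coloneqq A\Big(w\,\be_3+u\,\be_\theta+\delta\frac q{\sqrt{2y}}\,\be_r\Big),\qquad\pi\coloneqq A^2P,
\end{equation}
where the right-hand sides are evaluated at $\big(\frac{At}\ell,\frac{x_3}\ell,\frac{r^2}{2a^2}\big)$.

\begin{lemma}\label{lem:lift}
On each piece, $\bv$ and $\pi$ are smooth, $\dive\bv=0$, and
\begin{equation}\label{eq:euler}
\ff_E\coloneqq\partial_t\bv+[\nabla\bv]\bv+\nabla\pi=\frac{A^2}\ell\Big(F_1\be_3+F_2\be_\theta+\delta\,D\Big(\frac q{\sqrt{2y}}\Big)\be_r\Big).
\end{equation}
Moreover, there is an absolute constant $N\ge1$ such that, for all sufficiently small $\vep$:
\begin{itemize}
\item[(i)] The total duration is at most $\vep^{-N}\ell/A$, and each piece lasts at least $\vep^N\ell/A$.
\item[(ii)] $\bv$ and $\pi$ are supported in $\{r\le\vep^{-N}a,\ |x_3|\le3\vep^{-2}\ell\}$.
\item[(iii)] $|\nabla^k\bv|\le\vep^{-N}Aa^{-k}$ for $k=0,1,2$, and $|\partial_t\bv|+|\nabla\pi|\le\vep^{-N}A^2/a$.
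\item[(iv)] $|\bv\cdot\be_r|\le\vep^{-N}\delta A$ and $|\ff_E\cdot\be_r|\le\vep^{-N}\delta A^2/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $q=0$ on $\{y=0\}$, the function $\tilde q\coloneqq q/y$ is smooth, and its derivatives up to order two are bounded by a power of $\vep^{-1}$. With $x'\coloneqq(x_1,x_2)/a$, we have $y=|x'|^2/2$ and
\[
\bv=A\Big(w\,\be_3+\frac u{\sqrt{2y}}\,(-x_2',x_1',0)+\frac\delta2\,\tilde q\,(x_1',x_2',0)\Big).
\]
As $u$ vanishes near $y=0$, this field is smooth, and so is $\pi$. Statements (i)--(iii) follow from Definition~\ref{def:lead} after enlarging $N$.

Next, $\dive\bv=\frac A\ell(\partial_zw+\partial_yq)=0$, and the material derivative acts on scalars as $\frac A\ell D$. This gives the axial component of \eqref{eq:euler}. The azimuthal component contains the additional term $v_rv_\theta/r=\frac{A^2}\ell\frac{qu}{2y}$, which accounts for the weight $y^{1/2}$ in $F_2$. In the radial component, $\partial_r\pi=A^2u^2/r$ cancels the centrifugal term. Finally, (iv) follows from
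\[
\frac q{\sqrt{2y}}=\sqrt{\frac y2}\;\tilde q,\qquad D\Big(\frac q{\sqrt{2y}}\Big)=\sqrt{\frac y2}\,\Big(D\tilde q+\frac{\tilde q^2}2\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We verify the hypothesis of Proposition~\ref{prop:flux}(i). For $\tau\in(0,T)$, write $L(\tau)\coloneqq\log(eT/\tau)$ and $Z\coloneqq\{t\mid M(t)>M^*(\tau)\}$, so that $|Z|\le\tau$. We have $L(s)\le L(\tau)(1+\log(\tau/s))$ for $s\le\tau$, and $L(s)\le L(\tau)$ for $s\ge\tau$. Hence, \eqref{eq:hyp} gives
\begin{align*}
\int_ZM\de t&\le\int_0^\tau M^*\de s\le C\big(\tau L(\tau)\big)^{\frac{1-\alpha}2},\\
\int_{(0,T)\setminus Z}M^2\de t&\le\tau M^*(\tau)^2+\int_\tau^T(M^*)^2\de s\le C\tau^{-\alpha}L(\tau)^{1-\alpha}.
\end{align*}
Let $I_j\coloneqq\int_0^TR_j^2\de t$. We use the first bound of Proposition~\ref{prop:flux}(ii) on $Z$. On the complement, we use the second bound and the Cauchy--Schwarz inequality. The result is
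\[
\int_0^T|\Pi_j|\de t\le C\big(4^j\tau L(\tau)\big)^{\frac{1-\alpha}2}+C\big(4^j\tau L(\tau)\big)^{-\frac\alpha2}\big(L(\tau)I_j\big)^{\frac12}.
\]
Fix $\vartheta\in(0,1)$, and take $\tau=\vartheta4^{-j}/j$ for large $j$. Then $L(\tau)/j\to\log4$ and $4^j\tau L(\tau)\to\vartheta\log4$. Since $\sum_jI_j<\infty$, we have $\liminf_jjI_j=0$. Therefore,
\[
\liminf_{j\to\infty}\int_0^T|\Pi_j|\de t\le C\vartheta^{\frac{1-\alpha}2}.
\]
Letting $\vartheta\to0$ proves \eqref{eq:EE}. The last assertion of the theorem holds because $M\in L^{2/(1+\alpha),\infty}(0,T)$ means that $M^*(\tau)\le K\tau^{-(1+\alpha)/2}$ for some $K$.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof2}

We may assume that $0\in\Omega$. Let $N$ be the constant of Lemma~\ref{lem:lift}, and put $m\coloneqq8N$. Let $(\vep_n)_{n\ge0}$ be a decreasing sequence of positive numbers with
\begin{equation}\label{eq:eps}
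(\vep_{n+1}/\vep_n)^{10m}\ge\tfrac12,\qquad\sum_n\vep_n\ \text{ sufficiently small}.
\end{equation}
In Steps 1--4, constants may depend on $\nu$, but not on $n$ or on this sequence.

\medskip
\noindent\textit{1. Scales and positions.} Define
\[
\ell_n\coloneqq2^{-n}\vep_n^{4m},\qquad a_n\coloneqq2^{-n}\vep_n^{5m},\qquad A_n\coloneqq2^n\vep_n^{-7m},\qquad d_n\coloneqq\vep_n^{-2}\ell_n .
\]
Then
\begin{equation}\label{eq:scales}
2^nA_n^2a_n^2\ell_n=1,\qquad\frac{a_n}{\ell_n}=\vep_n^m,\qquad\frac{\ell_n}{A_na_n^2}=\vep_n^m,\qquad\frac{\ell_n}{A_n}=4^{-n}\vep_n^{11m}.
\end{equation}
The second relation says that the columns are slender, and the third that they evolve much faster than viscosity acts. By \eqref{eq:eps},
\[
\lambda_n\coloneqq\frac{\ell_{n+1}}{\ell_n}\in\Big[\frac14,\frac12\Big],\qquad\kappa_n\coloneqq\frac{a_{n+1}^2}{a_n^2}\in\Big[\frac18,\frac14\Big],\qquad d_{n+1}\le\frac{d_n}2,
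\]
and $A_{n+1}=(2\lambda_n\kappa_n)^{-1/2}A_n$.

Let $\mathcal Z_n$ be the set of the $2^n$ numbers $\sum_{k<n}\pm2d_k$, with $\mathcal Z_0\coloneqq\{0\}$. For $k<n$, we have $d_k-\sum_{k<j<n}d_j\ge d_{n-1}$. So distinct points of $\mathcal Z_n$ are at distance at least $4d_{n-1}\ge8d_n$. The intervals $[z-3d_n,z+3d_n]$, $z\in\mathcal Z_n$, are therefore disjoint, and they are contained in $[-4d_0,4d_0]$. Put
\[
\mathbf X_n(x)\coloneqq A_n\sum_{z\in\mathcal Z_n}\frac{x_3-z}{\ell_n}\,\mathbf 1_Q\Big(\frac{x_3-z}{\ell_n},\frac{r^2}{2a_n^2}\Big)\be_3 .
\]
In the variables of \eqref{eq:lift}, $\mathrm dx=a^2\ell\de\theta\de y\de z$. Hence, by \eqref{eq:scales}, $\|\mathbf X_n\|_2^2=\frac23|\mathbb S^1|\in(4,5)$.

\medskip
\noindent\textit{2. A piecewise smooth field.} Take the flow of Proposition~\ref{prop:cycle} with the parameters $(\vep_n,\lambda_n,\kappa_n)$, and lift it by \eqref{eq:lift} with $(A_n,a_n,\ell_n)$. Add its $2^n$ translates by $z\be_3$, $z\in\mathcal Z_n$, which have disjoint supports. Run these sums one after another on consecutive intervals $[t_n,t_{n+1})$, with $t_0=0$, and call the result $(\tilde\bv,\tilde\pi)$.

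By Lemma~\ref{lem:lift}(i) and \eqref{eq:scales},
\begin{equation}\label{eq:time}
t_{n+1}-t_n\le\vep_n^{-N}\ell_n/A_n\le4^{-n}\vep_n .
\end{equation}
If $\sum_n\vep_n$ is small enough, then $T_*\coloneqq\lim_nt_n<T$, and all supports lie in a fixed closed ball in $\Omega$. For $t\in[t_n,t_{n+1})$, Lemma~\ref{lem:lift}(ii),(iii) shows that $\tilde\bv(t)$ and $\tilde\pi(t)$ are supported in a set $\Sigma_n$, and that
\begin{equation}\label{eq:size}
|\Sigma_n|\le C\vep_n^{-4N}A_n^{-2},\qquad|\nabla^k\tilde\bv|\le C\vep_n^{-N}A_na_n^{-k}\quad(k=0,1,2).
\end{equation}

Let $\tilde\ff_E$ be the Euler residual of $(\tilde\bv,\tilde\pi)$ on the pieces. By the first relation in \eqref{eq:scales}, the $L^2$-norm of the axial and azimuthal part of $\tilde\bv$ is $|\mathbb S^1|^{1/2}\|U\|$. Likewise, by \eqref{eq:euler}, the $L^1(t_n,t_{n+1};L^2)$-norm of the corresponding part of $\tilde\ff_E$ is $|\mathbb S^1|^{1/2}\int\|F\|\de t$. For the radial parts, Lemma~\ref{lem:lift}(iv), \eqref{eq:time}, and \eqref{eq:size} give
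\[
\|\tilde\bv\cdot\be_r\|_2\le C\vep_n^{m-3N},\qquad\int_{t_n}^{t_{n+1}}\|\tilde\ff_E\cdot\be_r\|_2\de t\le C\vep_n^{m-4N}.
\]
The two end states in Proposition~\ref{prop:cycle} correspond exactly to $\mathbf X_n$ and $\mathbf X_{n+1}$. Hence,
\begin{equation}\label{eq:cost}
\|\tilde\bv(t_n^+)-\mathbf X_n\|_2+\int_{t_n}^{t_{n+1}}\|\tilde\ff_E\|_2\de t+\|\tilde\bv(t_{n+1}^-)-\mathbf X_{n+1}\|_2\le C\vep_n .
\end{equation}
Moreover, $\tilde\bv$ has at most $C$ jumps in $(t_n,t_{n+1}]$, each of $L^2$-norm at most $C\vep_n$.

\medskip
\noindent\textit{3. Removal of the jumps.} Let $t'\in(t_n,t_{n+1}]$ be an endpoint of a piece, and put $\tau\coloneqq4^{-n}\vep_n^{13m}$. The parameters with indices $n$ and $n+1$ are comparable. So, by Lemma~\ref{lem:lift}(i) and \eqref{eq:scales}, both pieces adjacent to $t'$ are longer than $10\tau$. For $|t-t'|\le3\tau$, set
\[
\bv\coloneqq\tilde\bv+\chi\Big(\frac{t-t'}\tau\Big)\big(\omega_\tau*\tilde\bv-\tilde\bv\big),\qquad\pi\coloneqq\Big(1-\chi\Big(\frac{t-t'}\tau\Big)\Big)\tilde\pi,
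\]
where the convolution is in time. Outside these windows, set $(\bv,\pi)\coloneqq(\tilde\bv,\tilde\pi)$.

Then $\bv$ and $\pi$ are smooth on $[0,T_*)\times\R^3$, and $\dive\bv=0$. Each $\bv(t)$ is an average of nearby values of $\tilde\bv$. Thus \eqref{eq:size} holds for $\bv$ as well, after enlarging $\Sigma_n$ and $C$.

Let $\ff_E\coloneqq\partial_t\bv+[\nabla\bv]\bv+\nabla\pi$. By Lemma~\ref{lem:lift}(iii) and \eqref{eq:size}, on the pieces that meet $[t_n,t_{n+1}]$,
\begin{equation}\label{eq:crude}
\|\partial_t\tilde\bv\|_2+\|[\nabla\bv]\bv\|_2+\|\nabla\pi\|_2\le\Gamma_n\coloneqq C\vep_n^{-4N}A_n/a_n=C4^n\vep_n^{-12m-4N}.
\end{equation}
Where the derivative of the cut-off function is non-zero, we have $|t-t'|>\tau$, and so $\|\omega_\tau*\tilde\bv-\tilde\bv\|_2\le\tau\Gamma_n$. Therefore, in the window,
\[
\|\ff_E(t)\|_2\le\omega_\tau(t-t')\,\|\tilde\bv(t'^+)-\tilde\bv(t'^-)\|_2+C\Gamma_n .
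\]
Since $\tau\Gamma_n\le C\vep_n$, each window contributes at most $C\vep_n$ to $\int\|\ff_E\|_2\de t$. Together with \eqref{eq:cost}, this gives
\begin{equation}\label{eq:fE}
\int_{t_n}^{t_{n+1}}\|\ff_E\|_2\de t\le C\vep_n .
\end{equation}

\medskip
\noindent\textit{4. The Leray--Hopf solution.} Define $\bv_0\coloneqq\bv(0)$ and $\ff\coloneqq\ff_E-\nu\Delta\bv$ for $t<T_*$. For $t\ge T_*$, set $\bv\coloneqq\mathbf 0$ and $\ff\coloneqq\mathbf 0$. Then (i) holds. By \eqref{eq:scales}--\eqref{eq:size},
\begin{equation}\label{eq:visc}
\int_{t_n}^{t_{n+1}}\big(\|\Delta\bv\|_2+\|\nabla\bv\|_2^2\big)\de t\le C\vep_n^{-7N}\frac{\ell_n}{A_na_n^2}\le C\vep_n .
\end{equation}
If $\sum_n\vep_n$ is small enough, then \eqref{eq:fE} and \eqref{eq:visc} show that $\|\ff\|_{L^1(0,T;L^2)}$ and $\nu\int_0^T\|\nabla\bv\|_2^2\de t$ are at most $\delta_0$.

For $t<T_*$, we have $\frac12\frac{\mathrm d}{\mathrm dt}\|\bv\|_2^2=(\ff_E,\bv)$. So \eqref{eq:cost} and \eqref{eq:fE} imply
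\[
\big|\,\|\bv(t)\|_2-\|\mathbf X_0\|_2\,\big|\le C\sum_n\vep_n,
\]
and hence $1\le\|\bv(t)\|_2\le3$. Since $|\Sigma_n|\to0$, it follows that $\bv(t)\rightharpoonup\mathbf 0$ in $L^2$ as $t\uparrow T_*$. Thus $\bv$ belongs to $L^2(0,T;V)$ and is weakly continuous in $H$.

For $t<T_*$, the identities \eqref{eq:weak} and \eqref{eq:EE} hold by integration by parts, and all their integrands are integrable on $(0,T)$. Letting $t\uparrow T_*$, we obtain \eqref{eq:weak} for $t=T_*$, and hence for all $t\in[0,T]$. We also obtain, for $t\ge T_*$,
\[
\frac12\|\bv_0\|_2^2+\int_0^t\langle\ff,\bv\rangle\de\tau-\nu\int_0^t\|\nabla\bv\|_2^2\de\tau-\frac12\|\bv(t)\|_2^2=\frac12\lim_{s\uparrow T_*}\|\bv(s)\|_2^2\ge\frac12 .
\]
So $\bv$ is a Leray--Hopf solution, and (ii) holds.

\medskip
\noindent\textit{5. The rates.} Let $t\in[t_n,t_{n+1})$, $k\in\{0,1\}$, and $p\in[2,\infty]$. By \eqref{eq:size},
\begin{equation}\label{eq:rate}
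\|\nabla^k\bv(t)\|_p\le C\vep_n^{-3N}A_n^{1-\frac2p}a_n^{-k}\le C\,2^{n(k+1-\frac2p)}\vep_n^{-13m}.
\end{equation}
Now choose $\vep_n\coloneqq(n+n_0)^{-2}$, which satisfies \eqref{eq:eps} for large $n_0$. By \eqref{eq:time}, $T_*-t\le4^{-n}$. Hence,
\[
2^n\le(T_*-t)^{-1/2},\qquad n+n_0\le C(n_0)\log\Big(e+\frac1{T_*-t}\Big).
\]
Inserting this into \eqref{eq:rate} proves (iii) with $\Lambda=26m$.\qed

\begin{remark}\label{rem:force}
Given $\alpha\in(0,1)$ and $1\le\beta<\frac2{1+\alpha}$, there is also a counterexample in $L^\beta(0,T;C^{0,\alpha})$ with $\ff\in L^s(0,T;L^2(\Omega))$ for some $s>1$. Take $\vep_n=\vep_0\vartheta^n$ with $\vartheta<1$. By Step~3 and \eqref{eq:size}, $\|\ff(t)\|_2\le C4^n\vep_n^{-13m}$ on $[t_n,t_{n+1})$. With \eqref{eq:time} and \eqref{eq:fE}--\eqref{eq:rate}, this gives
\begin{align*}
\int_{t_n}^{t_{n+1}}\|\bv\|_{C^{0,\alpha}}^\beta\de t&\le C\,2^{-n(2-(1+\alpha)\beta)}\vep_n^{-13m\beta},\\
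\int_{t_n}^{t_{n+1}}\|\ff\|_2^s\de t&\le C\vep_n\big(4^n\vep_n^{-13m}\big)^{s-1}.
\end{align*}
Choose $\vartheta$ so close to $1$ that the first bound is summable and the first condition in \eqref{eq:eps} holds. Then choose $\vep_0$ small, and finally $s>1$ so close to $1$ that the second bound is summable.
\end{remark}

\begin{remark}
For the data of Theorem~\ref{thm:sharp} in a domain $\Omega$, \emph{no} Leray--Hopf solution satisfies the energy equality at time $T_*$. Indeed, two Leray--Hopf solutions with the same data coincide on $[0,T']$ if one of them belongs to $L^8(0,T';L^4(\Omega))$, see \cite[Chapter V, Theorem 1.5.1]{Soh}. So every such solution agrees with $\bv$ on $[0,T_*)$, and by weak continuity also at $T_*$.
\end{remark}

\end{document}
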